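\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}

\title{On the Complexity of Nadler's Theorem\\ in Fixed Norms and without Violations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vlatakis-Gkaragkounis and Xiong proved that a computational version of Nadler's fixed-point theorem is $\CLS$-complete. Their problem requires a H\"older continuous nearest-point map, takes the metric as an input, and accepts violations of contraction as answers. We first remove all three features and determine the complexity in every dimension $n$ and every fixed $\ell_p$ norm. An approximate fixed point of a set-valued contraction can be found in polynomial time if $n=1$, or if $n=2$ and $p\in\{1,\infty\}$. In all other cases, including the Euclidean plane, the problem is $\PLS$-complete, even when every value has at most $144$ points. We then strengthen their theorem for every positive H\"older exponent: $\CLS$-hardness already holds for true contractions on which no violation of any kind exists.
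\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Nadler's theorem \cite{Nad69} extends Banach's contraction principle to maps $F$ that send each point to a set of points. If $F$ shrinks distances by a factor $k<1$ in the Hausdorff metric, then some $x$ satisfies $x\in F(x)$. The proof gives an algorithm: move from $x$ to a nearest point of $F(x)$, and repeat. On a domain of bounded diameter, accuracy $\varepsilon$ takes $O(\frac{1}{1-k}\log\frac1\varepsilon)$ steps. This is exponential when $k$ is written in binary, and the computational question is whether the iteration can be shortcut.

\paragraph{Single-valued contractions.}
For functions, the answer depends on where the metric comes from. With the metric in the input, the problem is complete for the class $\CLS$ \cite{DP11,DTZ18}, which equals $\PPAD\cap\PLS$ \cite{FGHS23}. With a fixed $\ell_p$ norm it is easy. The Euclidean case is classical \cite{STW93}, and polynomial query bounds for the other norms appear in \cite{CLY25,HLSW25}. Recent preprints give polynomial-time algorithms for even $p$ \cite{DFZ26}, for $p=\infty$ \cite{Ope26} (see also \cite{Fea26}), for $p=1$ \cite{CD26,FK26}, and for every fixed finite $p$ \cite{FK26}.

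\paragraph{Set-valued contractions.}
The closest earlier work is by Vlatakis-Gkaragkounis and Xiong \cite{VX26}. They define the problem $\beta$-\textsc{Projected-Nadler} and prove that it is $\CLS$-complete for every fixed rational $\beta\in(0,1]$. This leaves three gaps. First, membership in $\CLS$ relies on $\beta$-H\"older continuity of the nearest-point map. Nadler's theorem has no such hypothesis, and it fails already for a constant correspondence with two values. Second, hardness uses a discrete ultrametric tailored to the instance. Third, the hard instances need not be contractions, because solutions of the source problem may appear as violations. We therefore ask:
\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
\textit{How hard is it to find a fixed point when the hypotheses of Nadler's theorem really hold and nothing else is assumed? Does fixing the norm make the problem easy, as it does for functions?}
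\end{minipage}}
\end{center}
A related result is Ishizuka's $\PLS$-completeness theorem for Caristi fixed points \cite{Ish21}, where the input supplies an arbitrary potential function.

\paragraph{The localization barrier.}
A single contraction $f$ cannot hide its fixed point, since every evaluation reveals that the fixed point is closer to $f(x)$ than to $x$. A union of contractions looks no harder, as one could solve any one of its branches. However, the set $F(x)$ does not say which point belongs to which branch. Our main construction exploits this. Near its own fixed point, each branch agrees with other branches outside a thin tube, and locating the end of that tube is a local search problem. The difficulty is that the concealing branches have fixed points too, and these must be concealed in turn.

\subsection{Our contributions and techniques}

\paragraph{1. A complete classification for $\ell_p$ norms.}
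For true Hausdorff contractions of $([0,1]^n,\ell_p)$, given by a projection circuit, Theorem~\ref{thm:main} establishes the following.
\begin{center}
\begin{tabular}{c|ccc}
 & $n=1$ & $n=2$ & $n\ge3$\\ \hline
$1<p<\infty$ & polynomial time & $\PLS$-complete & $\PLS$-complete\\
$p\in\{1,\infty\}$ & polynomial time & polynomial time & $\PLS$-complete
\end{tabular}
\end{center}
Thus the H\"older hypothesis of \cite{VX26} changes the complexity unless $\PLS\subseteq\PPAD$. We also obtain an unconditional exponential query lower bound (Corollary~\ref{cor:query}), which separates Nadler's theorem from Banach's in every $\ell_p$ norm.

Drawing a search problem as thin tubes is a standard technique \cite{HPV89,HY20,FGHS23}. The new ingredient is a finite configuration, which we call a scaffold, in which contractions conceal one another cyclically. The planar algorithm uses bisection, as does the single-valued algorithm of \cite{SS02}, but its outer loop looks for a local maximum of a height function.

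\paragraph{2. $\CLS$-hardness without violations.}
Theorem~\ref{thm:free} shows that, for every $\beta\in(0,1]$, the problem of \cite{VX26} remains $\CLS$-complete when the correspondence is a true contraction and approximate fixed points are the only valid answers. The obstacle here is topological. On such an instance, a high iterate of the continuous nearest-point map sends the whole cube onto a connected set of answers, whereas a $\CLS$ instance may have many unrelated solutions. We connect them through an extra coordinate that remembers a solution once the iteration has passed it.

\subsection{Organization and AI disclosure}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:norm} and~\ref{sec:free} state the results, and Section~\ref{sec:conclusion} lists what remains open. Appendices~\ref{app:upper} and~\ref{app:lower} prove the upper and lower bounds for fixed norms. Appendix~\ref{app:free} proves Theorem~\ref{thm:free}. This paper, including its proofs, was written by an AI system.

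\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
Throughout, $X=[0,1]^n$, and $e_1,\dots,e_n$ is the standard basis. The exponent $p\ge1$ is a fixed rational number or $\infty$. The norm of a matrix is its induced operator norm. We write $\clip_{[a,b]}(t)=\max\{a,\min\{b,t\}\}$. Piecewise affine maps are continuous and have finitely many pieces.

\paragraph{Correspondences and projections.}
Let $F$ assign a nonempty closed bounded subset of a metric space $(X,d)$ to each point. It is a \emph{Hausdorff $k$-contraction} if
\[
\dist(u,F(y))\le k\,d(x,y)\qquad\text{for all }x,y\in X\text{ and }u\in F(x).
\]
A map $\Pi$ is a \emph{$\gamma$-projection} for $F$ if $\Pi(x,z)\in F(x)$ and $d(z,\Pi(x,z))\le\dist(z,F(x))+\gamma$ always hold. We put $P(x)=\Pi(x,x)$.

\paragraph{Computational model.}
As in \cite{VX26}, maps are given by arithmetic circuits with rational constants and gates $+,-,\times,\min,\max,>$. We require them to be \emph{well-behaved}: each path has at most logarithmically many products of two nonconstant inputs. Such circuits can be evaluated exactly in polynomial time \cite[Lemma~3.3]{FGHS23}. Without any such product, a circuit can extract polynomially many binary digits of a bounded number and run a Boolean circuit on them. Our constructions need only this, piecewise affine operations, and a constant number of layers of products.

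All reductions are polynomial-time many-one reductions. A reduction to a promise problem must produce instances that satisfy the promise. A promise problem is complete for a class if it reduces both to and from a complete problem of that class.

\paragraph{Two complete problems.}
An instance of \textsc{Iter} is a Boolean circuit $C\colon\{0,\dots,N-1\}\to\{0,\dots,N-1\}$ with $C(0)>0$. A node $i$ is \emph{active} if $C(i)>i$. A \emph{solution} is an active node $i$ such that $C(i)$ is not active. This problem is complete for the class $\PLS$ of \cite{JPY88}; see \cite{Mor03,FGHS23}.

An instance of \textsc{End-of-Potential-Line} \cite{FGMS20}, in the layered form of \cite{GHJ22}, consists of successor and predecessor circuits for a layered directed graph. Edges go from each layer to the next, and all in-degrees and out-degrees are at most one. A designated node in the first layer starts a nontrivial path. The task is to find any other node that starts or ends a nontrivial maximal path. This problem is $\CLS$-complete \cite{FGHS23,GHJ22}.

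\section{Nadler's Problem in a Fixed Norm and Its Complexity}
\label{sec:norm}

The following problem assumes only the hypotheses of Nadler's theorem and access to approximate nearest points.

\begin{definition}[$(n,p)$-\textsc{Nadler}]
\label{def:nadler}
An instance consists of rationals $k,\varepsilon\in(0,1)$ and a well-behaved circuit $\Pi\colon X\times[-1,2]^n\to X$. Put $\gamma=(1-k)\varepsilon/30$. It is promised that, in the $\ell_p$ metric, $\Pi$ is a $\gamma$-projection for some Hausdorff $k$-contraction $F$ on $X$. The task is to find $x\in X$ with $\|x-P(x)\|_p\le\varepsilon$.
\end{definition}

Projections from points slightly outside $X$ are used only by the algorithm for $(n,p)=(2,\infty)$.

\begin{theorem}
\label{thm:main}
If $n=1$, or if $n=2$ and $p\in\{1,\infty\}$, then $(n,p)$-\textsc{Nadler} can be solved in polynomial time with $O(\log\frac2\varepsilon\cdot\log\frac1\gamma)$ evaluations of $\Pi$. For every other pair $(n,p)$ it is $\PLS$-complete, even if every set $F(x)$ has at most $144$ points.
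\end{theorem}

Hardness follows from a more precise statement. The hard correspondences are iterated function systems with exponentially many maps, but only constantly many distinct values at each point.

\begin{theorem}
\label{thm:ifs}
Let $n=2$ and $1<p<\infty$, or let $n=3$ and $p\in\{1,\infty\}$. For every \textsc{Iter} instance $C$ on $N$ nodes there are rationals $k,\varepsilon\in(0,1)$ and a finite family $\mathcal F$ of piecewise affine $k$-contractions of $(X,\ell_p)$ such that $F(x)=\{f(x):f\in\mathcal F\}$ has the following properties.
\begin{enumerate}
\item[(i)] The numbers $k,\varepsilon$ depend only on $N$ and $p$, are computable in polynomial time, and satisfy $(1-k)\varepsilon=N^{-\Theta(1)}$.
\item[(ii)] Each $F(x)$ has at most $144$ points, and at most $48$ if $n=2$. They are listed by a well-behaved circuit that is constructible in polynomial time and evaluates $C$ only $O(1)$ times.
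\item[(iii)] From any rational $x$ with $\dist(x,F(x))\le\varepsilon$, a solution of $C$ can be computed in polynomial time with $O(1)$ evaluations of $C$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:query}
In every $\PLS$-complete case of Theorem~\ref{thm:main}, there are a constant $c>0$ and pairs $(k,\varepsilon)$ with $(1-k)\varepsilon\to0$ for which the following holds. A randomized algorithm that finds $x$ with $\dist(x,F(x))\le\varepsilon$ with probability at least $1/2$, for every Hausdorff $k$-contraction $F$ with at most $144$ points per value, needs $\Omega\bigl(((1-k)\varepsilon)^{-c}\bigr)$ queries. This holds even if each query returns the whole set $F(x)$.
\end{corollary}

\section{Projected Nadler without Violations}
\label{sec:free}

We now return to the formulation of \cite{VX26}, extended to the endpoint $\beta=0$.

\begin{definition}[$\beta$-\textsc{Projected-Nadler} \cite{VX26}]
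The input consists of well-behaved circuits $\Pi\colon X^2\to X$ and $d\colon X^2\to[0,D]$, where $d$ is promised to be a complete metric, and positive rationals $D,L_P,L_d,k,\varepsilon_1,\varepsilon_2$ with $\varepsilon_2<(1-k)\varepsilon_1$. The valid answers are:
\begin{enumerate}
\item[(N1)] $x$ with $d(x,P(x))\le\varepsilon_1$;
\item[(N2)] $x,y,z$ with $d(u,\Pi(y,u))>k\,d(x,y)+\varepsilon_2$, where $u=\Pi(x,z)$;
\item[(N3)] $x\ne y$ with $\|P(x)-P(y)\|_1>L_P\|x-y\|_1^\beta$;
\item[(N4)] $x\ne y$ and $x'\ne y'$ with $|d(x,y)-d(x',y')|>L_d(\|x-x'\|_1+\|y-y'\|_1)$.
\end{enumerate}
\end{definition}

Call an instance \emph{violation-free} if $\Pi$ is an $\varepsilon_2$-projection for a Hausdorff $k$-contraction $F$ on $(X,d)$ and no answer of type (N2), (N3) or (N4) exists. The first condition already excludes (N2), since
\begin{equation}
\label{eq:noN2}
d(u,\Pi(y,u))\le\dist(u,F(y))+\varepsilon_2\le k\,d(x,y)+\varepsilon_2 .
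\end{equation}

\begin{theorem}
\label{thm:free}
For every fixed rational $\beta\in(0,1]$, the problem $\beta$-\textsc{Projected-Nadler} is $\CLS$-complete even on violation-free instances with $n=5$. For $\beta=0$ it is $\PLS$-hard, even on violation-free instances with $n=3$ in which $d$ is the $\ell_1$ or the $\ell_\infty$ metric.
\end{theorem}

Membership in $\CLS$ for $\beta>0$ is due to \cite{VX26}. The two hardness statements are new.

\section{Conclusion and Further Directions}
\label{sec:conclusion}

Without a continuity hypothesis, Nadler's theorem captures all of $\PLS$, already in the Euclidean plane. With such a hypothesis and an input metric, it captures $\CLS$, and violations are not needed for this. Two questions are not settled here.
\begin{enumerate}
\item \textbf{A fixed norm together with continuity.} The instances of Theorem~\ref{thm:ifs} have discontinuous nearest-point maps, and those of Theorem~\ref{thm:free} for $\beta>0$ use an input metric. What is the complexity in a fixed norm when $P$ is H\"older continuous, for example for convex values in Euclidean space?
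\item \textbf{The number of values.} We have not optimized the constants $48$ and $144$. How few points per value suffice for hardness?
\end{enumerate}

\appendix

\section{Omitted Proofs in Section \ref{sec:norm}: Upper Bounds}
\label{app:upper}

\subsection{The $\PLS$-membership}

Membership is Nadler's iteration, rounded to a grid.

\begin{lemma}
\label{lem:pls}
For all $n$ and $p$, the problem $(n,p)$-\textsc{Nadler} reduces to a problem in $\PLS$.
\end{lemma}

\begin{proof}
Let $r(x)=\|x-P(x)\|_p$. Choose a dyadic grid in $X$ so fine that rounding moves a point by at most $\gamma$. For a grid point $x$, let $x^+$ be the rounding of $P(x)$. Since $P(x)\in F(x)$,
\[
r(x^+)\le\gamma+\|x^+-P(x)\|_p+\dist(P(x),F(x^+))\le2\gamma+k\|x-x^+\|_p\le k\,r(x)+3\gamma .
\]
Hence $r(x)>\varepsilon$ implies $r(x^+)<r(x)-27\gamma$. In polynomial time, compute an integer $V(x)$ within $1$ of $r(x)/\gamma$. Finding a grid point with $V(x^+)\ge V(x)$ is a $\PLS$ problem, and every such point has $r(x)\le\varepsilon$.
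\end{proof}

\subsection{The polynomial-time cases}

\begin{lemma}
\label{lem:plane}
Let $F$ be a Hausdorff $k$-contraction on $(\R^2,\ell_1)$ whose values lie in $[0,1]^2$. Let $\varepsilon\in(0,1)$ and $\gamma=(1-k)\varepsilon/30$. Using $O(\log\frac2\varepsilon\cdot\log\frac1\gamma)$ $\gamma$-projections of points of $[0,1]\times\{1\}$, one can find in polynomial time $x\in\R^2$ and $y\in F(x)$ with $\|x-y\|_1\le\varepsilon/2+2\gamma$.
\end{lemma}

\begin{proof}
Define the \emph{score} of $y$ at $x$ as $y_2-x_2-|y_1-x_1|$. The largest score of a point of $F(x)$ is
\[
\psi(x)=1-x_2-\dist\bigl((x_1,1),F(x)\bigr).
\]
One projection returns a point of $F(x)$ with score in $[\psi(x)-\gamma,\psi(x)]$. For fixed $x_1=\xi\in[0,1]$, the distance term is $k$-Lipschitz in $x_2$. So $\psi(\xi,\cdot)$ is strictly decreasing and $2$-Lipschitz, and it has a root in $[-1,1]$.

Bisect this interval, stopping when the returned score has absolute value at most $2\gamma$. Until then, the score has the same sign as $\psi$. The search stops at the latest when the midpoint is within $\gamma/2$ of the root. Let $H(\xi)$ be the height at which it stops, so that
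\begin{equation}
\label{eq:height}
\psi(\xi,H(\xi))\le3\gamma .
\end{equation}

Let $\Delta=1/\lceil4/\varepsilon\rceil\in[\varepsilon/5,\varepsilon/4]$. Find a local maximum $\xi$ of $H$ on the grid $\{0,\Delta,\dots,1\}$ by comparing two adjacent middle entries and recursing on the half that contains the larger one. This takes $O(\log\frac2\varepsilon)$ evaluations of $H$. Let $x=(\xi,H(\xi))$, and let $y\in F(x)$ be the point returned there.

Suppose $|y_1-\xi|\ge\Delta$. Let $\xi'$ be the grid neighbor of $\xi$ toward $y_1$, and put $x'=(\xi',H(\xi))$. The score of $y$ at $x'$ exceeds its score at $x$ by $\Delta$. Some point of $F(x')$ is within $k\Delta$ of $y$, and the score is $1$-Lipschitz in $y$. Therefore
\[
\psi(x')\ge-2\gamma+(1-k)\Delta\ge4\gamma .
\]
But $H(\xi')\le H(\xi)$, so monotonicity and \eqref{eq:height} give $\psi(x')\le3\gamma$, a contradiction. Hence $|y_1-x_1|<\Delta$. The stopping rule then gives $|y_2-x_2|\le\Delta+2\gamma$.
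\end{proof}

\begin{lemma}
\label{lem:easy}
The first assertion of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Extend $F$ to $\R^n$ by $F(x)=F(\bar x)$, where $\bar x$ is $x$ clipped coordinatewise to $X$. The extension is still a $k$-contraction. For $(n,p)=(2,1)$, apply Lemma~\ref{lem:plane} directly. For $n=1$, apply it to $F(x_1)\times\{0\}$. For $(n,p)=(2,\infty)$, apply it to $T\circ F\circ T^{-1}$, where
\[
T(x)=\tfrac12(x_1+x_2,\ x_1-x_2+1)
\]
is an isometry from $\ell_\infty$ to $\ell_1$. Here $T(X)\subseteq X$ and $T^{-1}(\xi,1)=(\xi+\frac12,\xi-\frac12)\in[-1,2]^2$.

In each case we obtain $x$ and $y\in F(\bar x)$ at distance at most $\varepsilon/2+2\gamma$. Clipping does not increase the distance to $y\in X$. So $\|\bar x-P(\bar x)\|_p\le\varepsilon/2+3\gamma\le\varepsilon$.
\end{proof}

\section{Omitted Proofs in Section \ref{sec:norm}: Lower Bounds}
\label{app:lower}

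Fix $(n,p)$ and $C$ as in Theorem~\ref{thm:ifs}, and write $\|\cdot\|=\|\cdot\|_p$. Constants may depend on $p$, but not on $C$ or $N$.

\subsection{Outline for the proof of Theorem \ref{thm:ifs}}

We first draw $C$ as a family of paths that end at solutions. Each path gives a \emph{switch}, a function that passes from $1$ to $-1$ across a thin tube around the path. The values strictly between $-1$ and $1$ that switches take at a given point can be computed locally. We arrange that the values $\pm1$ never need to be computed, because other maps supply the same points.

The switches are placed at finitely many sites. At each site, \emph{relays} make a large switch in one direction, and their extreme values are supplied by the outgoing \emph{links}. Each link has its fixed point at another site. There it makes a small switch in a transverse direction, whose extreme values are supplied by the relays of that site.

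All our contractions have the form $(1-\eta)x+\eta g(x)$. Accordingly, call a matrix $J$ \emph{$(\eta,\mu)$-stable} if
\[
\|(1-\eta)I+\eta J\|\le1-\mu\eta .
\]
By convexity of the norm, stability is preserved when $\eta>0$ decreases.

\subsection{Technical lemmas}

A \emph{frame} on two coordinates $i\ne j$ is the pair $(u,v)=(e_i,e_j)$ if $p>1$, and $(u,v)=(e_i-e_j,e_i+e_j)$ if $p=1$. Its \emph{axis} is the span of the remaining basis vector, or $\{0\}$ if $n=2$. Put $q=p$ if $p>1$, and $q=\infty$ if $p=1$. Then $q>1$, $\|u\|=\|v\|\ge1$, and for $z$ in the axis,
\begin{equation}
\label{eq:frame}
\|su+tv+z\|=\bigl\|\bigl(\,\|v\|\cdot\|(s,t)\|_q,\ \|z\|\,\bigr)\bigr\|_p\ \ge\ \|v\|\max\{|s|,|t|\}.
\end{equation}

\begin{definition}[Scaffold]
A scaffold consists of an integer $R\ge1$, a nonempty set $Y\subseteq\{-4,\dots,4\}^n$ of sites, and a frame $(u_y,v_y)$ at each site. For every $y\in Y$ and $\sigma\in\{\pm1\}$, it also specifies a site $y^\sigma$ and a rational matrix $B=B_{y,\sigma}$ such that:
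\begin{enumerate}
\item[(S1)] $y$ and $y^\sigma$ differ in a coordinate that belongs to both of their frames;
\item[(S2)] $B$ vanishes on the axes of both frames, and $y^\sigma+B(y-y^\sigma)=y+\sigma Rv_y$;
\item[(S3)] for each diagonal $0/1$ matrix $D$, some $\eta\in(0,1]$ satisfies $\|(1-\eta)I+\eta BD\|<1$.
\end{enumerate}
\end{definition}

\begin{lemma}[Existence of scaffolds]
\label{lem:scaffold}
There is a scaffold with $4$ sites if $n=2$ and $1<p<\infty$, and one with $12$ sites if $n=3$ and $p\in\{1,\infty\}$.
\end{lemma}

\begin{proof}
\emph{The case $1<p<\infty$.} Take $R=1$ and $Y=\{\pm e_1,\pm e_2\}$. For $y=\pm e_i$ and $j\ne i$, use the frame $(e_i,e_j)$, and put $y^\sigma=\sigma e_j$ and $B=-\sigma ye_j^\top$. Conditions (S1) and (S2) are immediate. The matrix $BD$ is $0$ or $B$, so it is nilpotent and has norm at most one. For a unit vector $z$ we thus have $BDz\ne z$, and strict convexity gives $\|\frac12(z+BDz)\|<1$. By compactness, (S3) holds with $\eta=\frac12$.

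\smallskip
In the other two cases we describe four sites. The remaining eight sites, with all their data, are the images of these under the isometries $\pi$ and $\pi^2$, where $\pi(x_1,x_2,x_3)=(x_3,x_1,x_2)$.

\smallskip
\emph{The case $p=\infty$.} Take $R=1$ and the sites $y=(0,\pm1,\pm2)$, with frame $(e_3,e_1)$ and axis $\R e_2$. Put
\[
y^\sigma=(2\sigma,0,y_3/2)=\pi(0,y_3/2,2\sigma),\qquad
Bx=-\tfrac{\sigma}{2}\,x_1\,(-\sigma,y_2,y_3/2).
\]
The frame at $y^\sigma$ is $(e_1,e_2)$, with axis $\R e_3$. Coordinate $1$ gives (S1). The matrix $B$ kills $e_2$ and $e_3$, and $y^\sigma+B(y-y^\sigma)=(\sigma,y_2,y_3)$, which is (S2). Finally $\|BD\|\le\frac12$, so (S3) holds with $\eta=1$.

\smallskip
\emph{The case $p=1$.} Take $R=5$ and the sites $\pm(2,0,4)$ and $\pm(3,1,0)$, with frame $(e_1-e_2,e_1+e_2)$ and axis $\R e_3$. Write $B=I-A$ and $w=\sigma(y^\sigma-y)$. Then (S2) says that $A$ is the identity on both axes and that $Aw=(5,5,0)$. Set $Ae_3=e_3$, and choose the rest as follows:
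\[
\begin{array}{c|c|c|c|c}
y&y^\sigma&\text{possible }w&Ae_1&Ae_2\\ \hline
\pm(2,0,4)&\sigma(3,1,0)&(1,1,-4),\ (5,1,4)&(5,0,-w_3)/w_1&(0,5,0)\\
\pm(3,1,0)&\sigma(4,2,0)&(1,1,0),\ (7,3,0)&e_1&(5-w_1,5,0)/w_2
\end{array}
\]
The site $\sigma(4,2,0)=\pi(\sigma(2,0,4))$ has axis $\R e_1$. So (S2) holds in both rows, and coordinate $2$ gives (S1). Column $j$ of $I-BD$ is $e_j$ or $Ae_j$. In each such column, the diagonal entry exceeds the sum of the absolute values of the other entries. The $\ell_1$ operator norm is the largest absolute column sum, so $\|I-\eta(I-BD)\|<1$ for small $\eta>0$. This is (S3).
\end{proof}

Fix such a scaffold from now on.

\begin{lemma}[Paths]
\label{lem:paths}
There is a finite nonempty set $\mathcal C$ of piecewise affine $2N$-Lipschitz functions $c\colon\R\to[0,N]$ with the following properties.
\begin{enumerate}
\item[(i)] Each $c$ equals $0$ on $(-\infty,0]$ and equals a solution $i_c$ of $C$ on $[N+1,\infty)$.
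\item[(ii)] For every $\tau$, an open interval of length one contains at most two elements of $\{c(\tau):c\in\mathcal C\}$. They can be computed in polynomial time with $O(1)$ evaluations of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
All paths vanish for $\tau\le0$. On $[0,1]$, take $c_i(\tau)=\min\{2N\tau,i\}$ for each active $i$, and one further path $c_*(\tau)=2N\min\{\tau,1-\tau\}$. Extend each path $c$ successively to the intervals $[j+1,j+2]$, for $j=0,\dots,N-1$. If $c(j+1)=j$ and $j$ is not a solution, move at constant speed to $C(j)$. Otherwise stay constant. After time $N+1$, stay constant.

By induction, $c(j+1)$ is active and is either a solution or at least $j$. Taking $j=N$ proves (i).

For (ii), we describe the set $\{c(\tau):c\in\mathcal C\}$. For $\tau\le0$ it is $\{0\}$. For $\tau\in[0,1]$ it consists of $c_*(\tau)$ and the active nodes $i\le2N\tau$, because $i>2N\tau$ implies $c_i(\tau)=c_*(\tau)$. For $\tau\in[j+1,j+2]$ it consists of the solutions, the active nodes $i>j$, and, if $j$ is active and not a solution, the point $j+(\tau-j-1)(C(j)-j)$. All these values occur, since $c_i$ stays at $i$ from time $1$ to time $i+1$, and forever if $i$ is a solution. For $\tau\ge N+1$ the set consists of the solutions.

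In every case there is at most one explicit moving point, together with a set of integers whose membership is decided by two evaluations of $C$. An open interval of length one contains at most one integer.
\end{proof}

Let $\chi$ be the odd function with $\chi(t)=\clip_{[0,1]}(4t-1)$ for $t\ge0$. It vanishes on $[-\frac14,\frac14]$, and $|\chi(t)|<1$ exactly when $|t|<\frac12$. Fix an integer $m\ge1$ with $1+1/m\le q$. For $\ell\in(0,1]$ and $c\in\mathcal C$, define a width and a \emph{switch} by
\begin{equation}
\label{eq:switch}
\omega(\ell)=\Bigl(\frac{\ell}{64RN^2}\Bigr)^{m+1},\qquad
\theta^\ell_c(s,t)=\chi\Bigl(c\bigl(4N(1-|s|/\ell)\bigr)-\frac{t}{\omega(\ell)}\Bigr).
\end{equation}

\begin{lemma}[Switches]
\label{lem:switch}
Let $\omega=\omega(\ell)$ and $\ell\le\lambda\le R$.
\begin{enumerate}
\item[(i)] If $\max\{|s|,|t|\}\ge\ell$, then $\theta^\ell_c(s,t)=\chi(-t/\omega)$ for every $c$.
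\item[(ii)] The set $\{\theta^\ell_c(s,t):c\in\mathcal C\}\setminus\{\pm1\}$ has at most two elements. They can be computed in polynomial time with $O(1)$ evaluations of $C$.
\item[(iii)] For every $c$ there is $t$ with $t=\lambda\theta^\ell_c(0,t)$, $|t|<\ell$, and $|t/\omega-i_c|<\frac12$.
\item[(iv)] Let $(u,v)$ or $(v,u)$ be a frame, and let $z$ range over its axis. The Jacobian of every piece of the map $su+tv+z\mapsto\lambda\theta^\ell_c(s,t)\,v$ is $(\frac{\omega}{5R},\frac12)$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $(N+1)\omega\le\ell$.

(i) If $|s|\ge\ell$, then $c$ is evaluated at a nonpositive time and vanishes. If $|t|\ge\ell$, then $|t|/\omega\ge N+1$, and both sides equal $-\operatorname{sgn}t$.

(ii) Apply Lemma~\ref{lem:paths}(ii) to the interval $(t/\omega-\frac12,t/\omega+\frac12)$.

(iii) We have $\theta^\ell_c(0,t)=\chi(i_c-t/\omega)$. At $t=(i_c\mp\frac12)\omega$ this equals $\pm1$, while $|t|<\ell\le\lambda$. So $\lambda\theta^\ell_c(0,t)-t$ vanishes strictly between these two points.

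(iv) The zero matrix is stable. A nonzero Jacobian has the form
\[
J(su+tv+z)=M(\kappa s-t)v,\qquad M=\frac{4\lambda}{\omega},\qquad|\kappa|\le\frac{8N^2\omega}{\ell}.
\]
Thus $J=M(Q-I)$, where $Q(su+tv+z)=su+\kappa sv+z$. By \eqref{eq:frame},
\[
\|Q\|\le\|(1,\kappa)\|_q\le\|(1,\kappa)\|_{1+1/m}\le1+|\kappa|^{1+1/m}.
\]
The choice of $\omega$ gives
\[
M|\kappa|^{1+1/m}\le4R\,\omega^{1/m}(8N^2/\ell)^{1+1/m}=4R(8R)^{-1-1/m}\le\tfrac12 .
\]
For $\eta=\omega/(5R)$ we have $\eta(1+M)\le1$. Therefore
\[
\|(1-\eta)I+\eta J\|\le(1-\eta-\eta M)+\eta M\|Q\|\le1-\eta/2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ifs}}

\paragraph{Step 1: The fixed background.}
The scaffold has finitely many matrices. By (S3) and continuity, there are rational constants $a\in(0,\frac1{32}]$, $\mu\in(0,\frac12]$ and $\eta_0\in(0,1]$ such that every matrix $B_{y,\sigma}D/(1-16a)$ is $(\eta_0,\mu)$-stable.

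At a site $y$, define coordinates $s_y(x),t_y(x)$ by requiring $x-y-s_y(x)u_y-t_y(x)v_y$ to lie in the axis. Put
\[
U_y=\{x:\max\{|s_y|,|t_y|\}\le4a\},\qquad
b_y=\clip_{[0,a]}\bigl(2a-\tfrac12\max\{|s_y|,|t_y|\}\bigr).
\]
Then $b_y=0$ outside $U_y$, and $b_y=a$ where $\max\{|s_y|,|t_y|\}\le2a$. By \eqref{eq:frame}, the map $x\mapsto b_y(x)u_y$ is $\frac12$-Lipschitz. On $U_y$ we have $|x_i-y_i|\le8a$ for both coordinates $i$ of the frame. Hence (S1) gives $U_y\cap U_{y^\sigma}=\varnothing$.

Let $\rho\colon\R\to[-4,4]$ equal $i$ on $[i-8a,i+8a]$ for each integer $|i|\le4$, be affine between these intervals, and be constant beyond them. Apply it coordinatewise, and define
\[
h_{y,\sigma}(x)=y^\sigma+B_{y,\sigma}\bigl(\rho(x)-y^\sigma\bigr).
\]
The slopes of $\rho$ are $0$ and $1/(1-16a)$, so every Jacobian of $h_{y,\sigma}$ is $(\eta_0,\mu)$-stable. For $x\in U_y$, the vector $\rho(x)-y$ lies in the axis at $y$, and likewise for $y^\sigma$. So (S2) gives
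\begin{equation}
\label{eq:h}
h_{y,\sigma}=y+\sigma Rv_y\ \text{ on }U_y,\qquad h_{y,\sigma}=y^\sigma\ \text{ on }U_{y^\sigma}.
\end{equation}

\paragraph{Step 2: Relays and links.}
Put
\[
\ell'=a/2,\qquad\omega'=\omega(\ell'),\qquad\ell''=\omega'/4,\qquad\omega''=\omega(\ell'').
\]
For $y\in Y$, signs $\alpha,\sigma\in\{\pm1\}$ and $c\in\mathcal C$, define the \emph{relay}
\[
g_{y,\alpha;c}=y+\alpha a\,u_y+R\,\theta^{\ell'}_c(s_y-\alpha a,\,t_y)\,v_y
\]
and, with $y'=y^\sigma$, the \emph{link}
\[
g_{y,\alpha,\sigma;c}=h_{y,\sigma}+\alpha\,b_y\,u_y+\clip_{[-b_{y'},\,b_{y'}]}\bigl(a\,\theta^{\ell''}_c(t_{y'},\,s_{y'})\bigr)\,u_{y'} .
\]
Note that the link's switch takes the two local coordinates in reverse order. All these maps are piecewise affine. Their values lie in a cube $[-L,L]^n$, for a constant integer $L$. Set
\[
\eta=\min\{\eta_0,\omega''/(5R)\},\qquad k=1-\mu\eta,\qquad\varepsilon=(1-k)\omega''/2 .
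\]
Let $\mathcal F$ consist of the maps $f(x)=(1-\eta)x+\eta g(x)$, where $g$ is a relay or a link. Each $f$ maps $[-L,L]^n$ to itself. We work on this cube; rescaling it to $X$ preserves $k$ and divides $\varepsilon$ by $2L$. Property (i) follows from \eqref{eq:switch}.

\paragraph{Step 3: Contraction.}
A piecewise affine map on $\R^n$ is $k$-Lipschitz if the Jacobians of its full-dimensional pieces have norm at most $k$. So it suffices to show that every Jacobian of every $g$ is $(\eta,\mu)$-stable.

For relays, this is Lemma~\ref{lem:switch}(iv). A link equals $h_{y,\sigma}$ outside $U_y\cup U_{y'}$, which Step~1 covers. By \eqref{eq:h}, on $U_y$ it is a constant plus $\alpha b_yu_y$. On each piece inside $U_{y'}$, it is a constant plus either $\pm b_{y'}u_{y'}$ or $a\theta^{\ell''}_c(t_{y'},s_{y'})u_{y'}$. The last map is covered by Lemma~\ref{lem:switch}(iv). The others have Jacobians of norm at most $\frac12$, and these are $(1,\frac12)$-stable.

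\paragraph{Step 4: Listing $F(x)$.}
The \emph{type} of a relay or link is its index without $c$. There are $6|Y|$ types. Give each type a \emph{window}:
\[
W_{y,\alpha}=\{|s_y-\alpha a|<\ell',\ |t_y|<\ell'\},\qquad
W_{y,\alpha,\sigma}=\{|s_{y^\sigma}|<\ell'',\ |t_{y^\sigma}|<\ell''\}.
\]
Given $x$, go through the types. If $x$ is outside the window, then $g(x)$ does not depend on $c$ and is explicit, by Lemma~\ref{lem:switch}(i); list it. If $x$ is inside the window, list the values $g(x)$ for which the switch is not $\pm1$, using Lemma~\ref{lem:switch}(ii). The list has at most $12|Y|$ entries, and each is attained by some $g$. We claim that every omitted value is listed under another type.

Suppose $x\in W_{y,\alpha}$ and a relay of type $(y,\alpha)$ has switch value $\sigma\in\{\pm1\}$. Its value is $y+\alpha au_y+\sigma Rv_y$. Here $x\in U_y$ and $b_y(x)=a$. Hence $x\notin U_{y^\sigma}$, so $b_{y^\sigma}(x)=0$ and $x\notin W_{y,\alpha,\sigma}$. By \eqref{eq:h}, the same value is listed for the link type $(y,\alpha,\sigma)$.

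Suppose next that $x\in W_{y,\alpha,\sigma}$, and write $y'=y^\sigma$. Then $x\in U_{y'}$, $b_{y'}(x)=a$ and $b_y(x)=0$, so
\begin{equation}
\label{eq:link}
g_{y,\alpha,\sigma;c}(x)=y'+a\,\theta^{\ell''}_c(t_{y'},s_{y'})\,u_{y'} .
\end{equation}
If the switch equals $\alpha'\in\{\pm1\}$, this value is $y'+\alpha'au_{y'}$. Since $|s_{y'}-\alpha'a|>a-\ell''\ge\ell'$, the point $x$ is outside $W_{y',\alpha'}$. The switch of the relay type $(y',\alpha')$ is therefore $\chi(-t_{y'}/\omega')$, which vanishes because $|t_{y'}|<\omega'/4$. So the value listed for that type is $y'+\alpha'au_{y'}$. This proves the claim.

Applying $w\mapsto(1-\eta)x+\eta w$ to the list gives exactly $F(x)$. The computation uses piecewise affine operations, integer parts of numbers bounded by $N^{O(1)}$, and $O(1)$ copies of $C$. Products are needed only for the moving point in Lemma~\ref{lem:paths} and for selections by $0/1$ flags, in constantly many layers. After padding the list to a fixed length by repetition, we obtain the circuit required in (ii).

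\paragraph{Step 5: Decoding.}
The unique fixed point $x^*$ of $f\in\mathcal F$ is the fixed point of the corresponding $g$. For a relay, Lemma~\ref{lem:switch}(iii) with $\lambda=R$ gives
\[
x^*=y+\alpha au_y+tv_y,\qquad|t/\omega'-i_c|<\tfrac12 .
\]
For a link, the same lemma with $\lambda=a$ gives a point in its window that is fixed by \eqref{eq:link}:
\[
x^*=y'+su_{y'},\qquad|s/\omega''-i_c|<\tfrac12 .
\]
If $\dist(x,F(x))\le\varepsilon$, then $\|x-f(x)\|\le\varepsilon$ for some $f\in\mathcal F$. Hence $\|x-x^*\|\le\varepsilon/(1-k)=\omega''/2$. By \eqref{eq:frame}, one of the $2|Y|$ numbers $t_y(x)/\omega'$ and $s_y(x)/\omega''$ is at distance less than one from a solution of $C$. Testing their floors and ceilings finds a solution. This proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:query}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:pls} and~\ref{lem:easy} give the upper bounds. For hardness, take $F$ from Theorem~\ref{thm:ifs}. It is a Hausdorff $k$-contraction, because $f(x)\in F(x)$ is within $k\|x-y\|$ of $f(y)\in F(y)$. For a larger dimension $n$, ignore the additional input coordinates and append zeros to every output. This preserves contraction and decoding.

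The circuit $\Pi(x,z)$ lists $F(x)$, computes the distance from $z$ to each entry within $\gamma/2$ from sufficiently many binary digits, and returns an entry with the smallest estimate. This is a $\gamma$-projection. For $p\in\{1,\infty\}$ the distances can be computed exactly, so the projection can be taken exact. Every answer has $\dist(x,F(x))\le\varepsilon$ and hence yields a solution of $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:query}]
By Theorem~\ref{thm:ifs}, it suffices to show that \textsc{Iter} needs $\Omega(\sqrt N)$ randomized queries. We include the standard hidden-path argument, which goes back to \cite{Ald83}.

Let $N=M^2$ with $M\ge4$, and split the nodes into consecutive blocks $0,\dots,M-1$ of size $M$. Let $i_0=0$, and for $j\ge1$ choose $i_j$ independently and uniformly in block $j$. Put $C(i_j)=i_{j+1}$ for $j\le M-2$, and $C(i)=i$ otherwise. The only solution is $i_{M-2}$, and we may assume that the algorithm queries its answer.

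Call a query lucky if it hits some $i_j$, $j\ge1$, before $i_{j-1}$ has been queried. Conditional on no lucky query so far, each unrevealed $i_j$ is uniform on the unqueried part of its block. So $M/4$ queries include a lucky one with probability at most $(M/4)/(3M/4)=1/3$. Without a lucky query, reaching $i_{M-2}$ takes $M-1$ queries.
\end{proof}

\section{Omitted Proofs in Section \ref{sec:free}}
\label{app:free}

\subsection{Technical lemmas}

Fix an instance of \textsc{End-of-Potential-Line}. In this appendix, a solution means a solution of that instance, and distances in $[0,1]^2$ are measured in $\ell_\infty$.

\begin{lemma}[Disjoint curves]
\label{lem:curves}
There are a number $\delta\le\frac14$, whose inverse is an integer computable in polynomial time, and a finite set of piecewise affine curves $c=(c_1,c_2)\colon[0,1]\to[0,1]^2$ with the following properties.
\begin{enumerate}
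\item[(i)] Each curve is $1$-Lipschitz and is constant on $[0,2\delta]$ and on $[1-2\delta,1]$. Distinct curves are at least $\delta$ apart at every time.
\item[(ii)] The numbers $c_1(0)$ are distinct multiples of $\delta$. One curve, the \emph{main curve}, starts at $(0,0)$.
\item[(iii)] Given $(\tau,x)$, one can find in polynomial time the curve with $\|x-c(\tau)\|_\infty<\delta/2$, if there is one, and evaluate it at times within $2\delta$ of $\tau$.
\item[(iv)] Let $S$ be the set of the numbers $c_1(0)$ for the other curves. Membership in $S$ is decidable in polynomial time. Any element of $S$, and any point $c(1)$, yields a solution in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each nontrivial maximal path through all layers. Before its first node $w$, it uses the private name $(\mathrm{in},w)$. After its last node $w'$, it uses the private name $(\mathrm{out},w')$. Distinct paths now have distinct names in every layer. The given circuits decide whether a name is used in a layer, and compute the names of the same path in the adjacent layers. A name in the first or last layer identifies the start or end of its path.

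Number the names $0,\dots,M-1$, with $0$ for the designated node. Duplicate the first and last layers, and place the resulting $T+1$ layers at the times $0,1/T,\dots,1$. Let $\delta=1/(2TM)$. When a path goes from name $i$ to name $j$, its curve runs from $\delta(i,i)$ to $\delta(i,j)$ in the first half of the step, and on to $\delta(j,j)$ in the second half. In each half, one coordinate is $\delta$ times a name of the path. This coordinate separates the curves, and rounding it identifies the only candidate in (iii). The remaining claims follow from the construction.
\end{proof}

\begin{lemma}[A continuous iteration with memory]
\label{lem:memory}
One can construct in polynomial time well-behaved circuits for $O(1/\delta)$-Lipschitz maps $P\colon[0,1]^5\to[0,1]^5$ and $\phi\colon[0,1]^5\to[0,1]$ such that
\[
\phi(P(w))\le(1-\delta/40)\,\phi(w)\qquad\text{for every }w,
\]
and every $w$ with $\phi(w)<\delta/4$ yields a solution in polynomial time.
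\end{lemma}

\begin{proof}
Write $w=(\tau,x,\lambda,m)$ with $x\in[0,1]^2$. The last coordinate is the memory. Define the \emph{height}
\[
h(w)=\min\Bigl\{\lambda,\ \max_c\ \clip_{[0,1]}\bigl(1-4\|x-c(\tau)\|_\infty/\delta\bigr)\Bigr\}.
\]
If $h>0$, exactly one curve is within $\delta/4$ of $x$ at time $\tau$; call it $c$. Put $\tau^\pm=\clip_{[0,1]}(\tau\pm\delta)$. Primes will denote quantities at $P(w)$.

\paragraph{The map.}
Define $(\tau',x',\lambda')$ by the following table:
\[
\begin{array}{c|c|c|c|c|c}
h&\le\frac28&\frac38&\frac48&\frac58&\ge\frac68\\[2pt] \hline
(\tau',x',\lambda')&(0,0,1)&(0,0,0)&(\tau^-,c(\tau^-),0)&(\tau^-,c(\tau^-),1)&(\tau^+,c(\tau^+),1)
\end{array}
\]
For $h\in[\frac28,\frac58]$, interpolate linearly in $h$ between adjacent columns. For $h\in[\frac58,\frac68]$, interpolate $\tau'$ linearly and put $x'=c(\tau')$ and $\lambda'=1$. There is one exception. If $c$ is the main curve and $\tau<\delta$, replace $\lambda'$ by $\max\{\lambda',1-\tau/\delta\}$.

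To update the memory, put
\[
W=\clip_{[0,1]}\min\{8h-1,\ 7-8h,\ 2-\tau/\delta\}
\]
if $h>0$ and $c$ is not the main curve, and $W=0$ otherwise. Let $m'=\rho\bigl((1-W)m+Wc_1(0)\bigr)$. Here $\rho$ sends each interval $[i\delta-\delta/4,i\delta+\delta/4]$ to $i\delta$ and is affine between these intervals.

These formulas agree at their breakpoints. When $h\le\frac18$, they give $P(w)=(0,0,1,\rho(m))$ regardless of $c$. So $P$ is continuous, and its partial derivatives are $O(1/\delta)$ on each piece. The value $c_1(0)$, and whether $c$ is the main curve, matter only when $\tau<2\delta$, where both can be read from $c(\tau)$.

We record two consequences of the definition.
\begin{enumerate}
\item[(a)] If $h\le\frac28$ or $h\ge\frac58$, then $h'=1$.
\item[(b)] If $h>0$ and $\tau\le\delta$, then either $h'\in\{0,1\}$, or $\tau'=0$ and $x'_1\in\{0,c_1(0)\}$.
\end{enumerate}

\paragraph{An absorbing set.}
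Let $\zeta=\min\{\zeta_1,\zeta_2,\delta/4\}$, where
\[
\zeta_1=(1-\tau)+(1-h),\qquad
\zeta_2=\dist(m,S)+\min\{h,\ 1-h,\ \tau+x_1,\ \tau+|x_1-m|\},
\]
and $\dist(m,\varnothing)=\infty$. Because of the truncation, computing $\zeta$ requires testing only the multiple of $\delta$ nearest to $m$. We claim that
\begin{equation}
\label{eq:absorb}
\zeta<\delta/4\quad\Longrightarrow\quad\zeta'=0\ \text{ and $w$ yields a solution.}
\end{equation}

If $\zeta_1<\delta/4$, then $h>\frac68$ and $\tau^+=1$, so $\zeta_1'=0$. Moreover, $c(\tau)=c(1)$ yields a solution.

If $\zeta_2<\delta/4$, then $m$ is within $\delta/4$ of some $\bar m\in S$, which yields a solution. Suppose first that $h\notin[\frac18,\frac78]$. Then $W=0$ and $m'=\bar m$, so (a) gives $\zeta_2'=0$. Otherwise $\tau<\delta/4$, and $x_1$ is within $\delta/4$ of $0$ or of $m$. Also $|x_1-c_1(0)|<\delta/4$. Since $c_1(0)$ is a multiple of $\delta$, it equals $0$ or $\bar m$. In the first case $W=0$, and in the second case the interpolation moves $m$ toward $\bar m$. Either way $m'=\bar m$, and (b) gives $\zeta_2'=0$. This proves \eqref{eq:absorb}.

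\paragraph{A potential.}
With $\iota=\min\{1,4(1-h)\}$, let
\[
V=(1-\iota)(2-\tau)+\iota(4+\tau).
\]
Then $1\le2-\tau\le V\le4+\tau\le5$. We claim that, for every $w$,
\begin{equation}
\label{eq:descent}
\zeta'=0\qquad\text{or}\qquad V'\le V-\delta/8 .
\end{equation}

If $h\ge\frac68$, then $h'=1$ and $V'=2-\tau^+$. Either $\tau^+=1$, so that $\zeta_1'=0$, or $V'\le V-\delta$.

Now let $h<\frac68$, so that $V=4+\tau$. If (a) applies, then $V'\le2$. Otherwise $h\in(\frac28,\frac58)$ and $V'\le4+\tau^-$, which settles the case $\tau\ge\delta/8$. Finally, let $\tau<\delta/8$. On the main curve, the exception gives $(\tau',x')=(0,0)$ and $h'\ge\frac78$, hence $V'\le3$. On any other curve $W=1$, so $m'=c_1(0)\in S$, and (b) gives $\zeta_2'=0$. This proves \eqref{eq:descent}.

\paragraph{Conclusion.}
Put $\phi=V\zeta$. If $\zeta'=0$, the required inequality is trivial. Otherwise \eqref{eq:absorb} gives $\zeta=\delta/4\ge\zeta'$, and \eqref{eq:descent} gives $V'\le(1-\delta/40)V$. If $\phi<\delta/4$, then $\zeta<\delta/4$ because $V\ge1$, so $w$ yields a solution. Both factors of $\phi$ are bounded and $O(1/\delta)$-Lipschitz. All the formulas use the local computations of Lemma~\ref{lem:curves} and constantly many layers of products, so they give well-behaved circuits.
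\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

\paragraph{The case $\beta>0$.}
By \cite{VX26}, the problem is in $\CLS$ for every fixed rational $\beta\in(0,1]$. For hardness, take $P$ and $\phi$ from Lemma~\ref{lem:memory}, and set
\[
k=1-\delta/40,\qquad\varepsilon_1=\delta/8,\qquad\varepsilon_2=(1-k)\varepsilon_1/2,\qquad D=1.
\]
We turn the potential into a metric in the manner of \cite{DTZ18,VX26}. Put $d(w,w)=0$, and
\[
d(w,z)=\max\{\phi(w),\phi(z),\varepsilon_2\}\qquad(w\ne z).
\]
This is an ultrametric whose nonzero distances lie in $[\varepsilon_2,1]$. So it is complete, and every set is closed and bounded. Define
\[
F(w)=\bigl\{z:\phi(z)\le\max\{k\phi(w),\varepsilon_2\}\bigr\},\qquad
\Pi(w,z)=\begin{cases}z,&z\in F(w)\setminus\{w\},\\ P(w),&\text{otherwise.}\end{cases}
\]
Then $\Pi(w,w)=P(w)\in F(w)$.

If $F(w)\ne F(\tilde w)$, then $k\max\{\phi(w),\phi(\tilde w)\}>\varepsilon_2$. The left side then bounds every distance between points of the two sets, and it is at most $k\,d(w,\tilde w)$. So $F$ is a Hausdorff $k$-contraction.

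If $z\notin F(w)$, all points of $F(w)$ are at distance $\phi(z)$ from $z$. Hence $\Pi$ is exact except when $z=w\in F(w)$. In that case $\phi(w)\le\varepsilon_2$, and the error is at most $\varepsilon_2$. Thus $\Pi$ is an $\varepsilon_2$-projection, and \eqref{eq:noN2} excludes (N2).

Let $L=O(1/\delta)$ be a common $\ell_1$-Lipschitz bound for $P$ and $\phi$. Taking $L_d=L$ excludes (N4). Taking $L_P=5L$ excludes (N3), because $t\le5t^\beta$ on $[0,5]$. The instance is therefore violation-free.

An (N1) answer $w$ satisfies either $\phi(w)\le\varepsilon_1$ or $P(w)=w$, and the latter forces $\phi(w)=0$. In both cases Lemma~\ref{lem:memory} gives a solution.

\paragraph{The case $\beta=0$.}
Use the instance from the proof of Theorem~\ref{thm:main} with $n=3$ and $p\in\{1,\infty\}$, for which the projection is exact. Let $d$ be the $\ell_p$ metric, and take $\varepsilon_1=\varepsilon$, $\varepsilon_2=\gamma$, $D=L_P=3$ and $L_d=1$. Then \eqref{eq:noN2} excludes (N2), the $\ell_1$-diameter of $X$ excludes (N3), and the triangle inequality excludes (N4). Every (N1) answer solves the \textsc{Iter} instance by Theorem~\ref{thm:ifs}(iii).\qed

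\end{document}
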